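# The 2-Channel Kondo Model at Finite Bias: Exact Scaling Functions for the Conductance of a Symmetric Junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-bias anomaly of a junction containing a 2-channel Kondo (2CK) impurity is usually compared with a scaling curve built from equilibrium scattering amplitudes. We show that for a symmetric junction these amplitudes depend on $V/T$ already at leading order, and we calculate the current with this dependence included. For the nanoconstriction model of von Delft, Ludwig and Ambegaokar at $V,T\ll T_K$, the anomalous current is proportional to $V\sqrt T\,\Gamma(2+2\nu^2)/\Gamma(\frac74+2\nu^2)$, where $\nu=eV/2\pi k_BT$. No rescaling of the axes maps the resulting curve onto the earlier one. We also obtain closed forms for a symmetrically coupled 2CK quantum dot, including the entire finite-bias crossover to the Fermi liquid that is caused by channel asymmetry.

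## I. Introduction

Near the non-Fermi-liquid fixed point of the 2CK model, the differential conductance obeys

$$G(V,T)=G_0+B\,T^{1/2}\,\mathcal G(v),\qquad v=eV/k_BT,\qquad \mathcal G(0)=1. \tag{1}$$

Such scaling has been reported for metal nanoconstrictions [1] and quantum dots [2]. Since the exponent alone does not identify the mechanism, one needs the function $\mathcal G$.

Von Delft, Ludwig and Ambegaokar (vDLA) [3] introduced a nanoconstriction 2-channel Kondo model (NTKM) for this purpose. They computed $\mathcal G$ from the equilibrium scattering amplitude of Affleck and Ludwig (AL) [4], assuming that the bias changes this amplitude only at order $V/T_K$. However, the electrons that couple to the impurity come from both leads and have a two-step distribution. Because the scattering is inelastic, the amplitude depends on this distribution at order $T_K^{-1/2}$, which is the order of the anomaly itself.

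Other work has dealt with this difficulty in three ways.

1. If one lead is a weak probe, the impurity stays in equilibrium [5], and the dot of Ref. [2] was coupled asymmetrically for this reason. The exact crossover to the Fermi liquid found by Sela, Mitchell and Fritz [6,7], and measured in Ref. [8], gives the finite-bias conductance in the same limit.
2. Comparable couplings have been treated in the non-crossing approximation [9], which indicated that the curve depends on the coupling ratio, and for a large number of channels [10].
3. Exact finite-bias solutions exist for other models [11–13], in which the bias couples to a charge that is quadratic in the fermions solving the model. The NTKM is not of this type.

To our knowledge, no exact scaling function has been available for the NTKM or for the symmetrically coupled dot. We derive both here. For the NTKM the result is

$$\boxed{\;\mathcal G(v)=\frac{d}{dv}\left[v\,\frac{\Gamma(\frac74)\,\Gamma\!\left(2+\frac{v^2}{2\pi^2}\right)}{\Gamma\!\left(\frac74+\frac{v^2}{2\pi^2}\right)}\right]\;} \tag{2}$$

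where $\Gamma$ is Euler's function. We also extend the crossover of Refs. [6,7] to a symmetric junction at arbitrary bias, in Eq. (22). By "exact" we mean exact in the scaling limit, given the established low-energy Hamiltonian recalled in Section III A.

The method is to write the outgoing electron as an operator built from incoming fields, and then to average it in the biased state. Such averages are generally Fredholm determinants [14]. Here they are elementary, because the operator involved simply exchanges the two leads during a time interval.

Section II defines the model, and Section III solves for the outgoing field. Section IV evaluates the required averages, and Section V the current. Section VI compares the scaling curves with earlier ones, and Section VII concludes. The appendices give the finite-bias scattering amplitude (A), several checks (B), and a result for unequal couplings to the leads (C).

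## II. The Model

We set $\hbar=k_B=|e|=v_F=1$, so that $e^2/h=1/2\pi$, and write $\beta=1/T$.

### A. Hamiltonian

The electrons are chiral fermions with a lead index $L,R$, a (pseudo-)spin, and a channel index $A,B$. We number the four spin-channel species as $j=1,2,3,4=(\uparrow A),(\downarrow A),(\uparrow B),(\downarrow B)$. Of the even and odd combinations $\psi_{e,o}=(\psi_L\pm\psi_R)/\sqrt2$, only the even ones couple to the impurity spin $\vec S$:

$$H=H_0+\sum_{i=A,B}v_i\,\psi^\dagger_{e\alpha i}\tfrac12\vec\sigma_{\alpha\alpha'}\psi_{e\alpha' i}\Big|_{x=0}\cdot\vec S . \tag{3}$$

The NTKM has $v_A=v_B$.

From now on $\psi(t)$ denotes the incoming field that reaches the impurity at time $t$, with $\{\psi(t),\psi^\dagger(t')\}=\delta(t-t')$. The even field leaving the impurity at time $t$ is $\psi^{\rm out}_j(t)$. The odd fields are not scattered.

### B. Density matrix

Chirality ensures that the incoming fields are free. In the steady state they are distributed according to [15]

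$$\rho\propto \exp\Big[-\beta\Big(H_0-\tfrac12\sum_jV_jQ_j\Big)\Big],\qquad Q_j=\int dt\,J_j(t), \tag{4}$$

$$J_j=\psi^\dagger_{Lj}\psi_{Lj}-\psi^\dagger_{Rj}\psi_{Rj}=\psi^\dagger_{ej}\psi_{oj}+\psi^\dagger_{oj}\psi_{ej}. \tag{5}$$

Thus $\langle J_j\rangle=V_j/2\pi$. We allow one bias per channel, $V_1=V_2=V_A$ and $V_3=V_4=V_B$, and define

$$\nu_i=\frac{V_i}{2\pi T},\qquad N=\nu_A^2+\nu_B^2 .$$

The constriction has $V_A=V_B=V$. The quantum dot of Ref. [16] has $V_A=V$ and $V_B=0$.

### C. Current

The current in channel $A$ is $\frac12\sum_{j=1,2}\langle J_j\pm J_j^{\rm out}\rangle$. The upper sign applies to the constriction, where unscattered electrons are transmitted, and the lower sign to the dot, where they are reflected. By spin symmetry,

$$I_A=\frac{V_A}{2\pi}\,(1\pm\mathcal S_A),\qquad \frac{V_A}{4\pi}\,\mathcal S_A\equiv{\rm Re}\,\langle\psi^\dagger_{o1}(t)\,\psi_1^{\rm out}(t)\rangle . \tag{6}$$

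Without the impurity, $\mathcal S_A=1$.

## III. The Outgoing Electron in Terms of Incoming Fields

### A. Input from the equilibrium theory

Bosonize the even fields as $\psi_{ej}=e^{-i\phi_j}/\sqrt{2\pi}$, with normal ordering and Klein factors understood. Introduce

$$\phi_{c}=\tfrac12(\phi_1+\phi_2+\phi_3+\phi_4),\qquad \phi_s=\tfrac12(\phi_1-\phi_2+\phi_3-\phi_4),$$
$$\phi_{f}=\tfrac12(\phi_1+\phi_2-\phi_3-\phi_4),\qquad \phi_X=\tfrac12(\phi_1-\phi_2-\phi_3+\phi_4).$$

We use two known results [17–20].

**(E1)** At the 2CK fixed point, scattering reverses the sign of $\phi_X$ and preserves the other three bosons, up to additive constants. The outgoing field at the fixed point is therefore

$$\psi_1^{(0)}\propto e^{-i\phi_1+i\phi_X}=e^{-i(\phi_1+\phi_2+\phi_3-\phi_4)/2}. \tag{7}$$

A local Majorana operator $\gamma$, with $\gamma^2=1$, decouples.

**(E2)** The leading perturbation of the fixed point has the form $\delta H(t)=i\gamma\,\xi(t)$, where $\xi$ anticommutes with $\gamma$. There are two cases:

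$$\text{(a)}\quad\xi=\lambda\,\partial_t\phi_s\cos\phi_X,\qquad\qquad \text{(b)}\quad \xi=g\chi,\quad \chi=\pi^{-1/2}\sin\phi_X . \tag{8}$$

Case (a) is the leading irrelevant operator for $v_A=v_B$. It has dimension $\frac32$, and $\lambda\propto T_K^{-1/2}$. Case (b) is the relevant operator produced by a small channel asymmetry, with $g\propto v_A-v_B$ and $\{\chi(t),\chi(t')\}=\delta(t-t')$. It defines the scale $T^*=g^2$. We treat (a) to first order at $g=0$, and (b) to all orders for $T^*,T,V\ll T_K$, where $\lambda$ can be dropped.

Both results concern the Hamiltonian (3), which does not contain $V$. They follow from eliminating modes with energies far above $V$ and $T$, whose occupation the bias does not change. They therefore also hold in the state (4).

### B. Operator solution

Let $U(t)={\rm T}\exp[-i\int_{-\infty}^t dt'\,\delta H(t')]$. By causality, $\psi_1^{(0)}(t)$ commutes with $\delta H(t')$ for $t'>t$. Hence $\psi_1^{\rm out}(t)=U^\dagger(t)\psi_1^{(0)}(t)U(t)$.

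The exchange phase of $e^{\pm i\phi_X(t')}$ with the factor $e^{i\phi_X(t)/2}$ contained in (7) changes by $\pi$ when $t'$ passes $t$. So $\psi_1^{(0)}(t)$ *anticommutes* with $\delta H(t')$ for $t'<t$. Since $\gamma$ does too, the product $\gamma\psi_1^{(0)}(t)$ commutes with $U(t)$, and

$$\psi_1^{\rm out}(t)=\gamma(t)\,\gamma\,\psi_1^{(0)}(t),\qquad \gamma(t)\equiv U^\dagger(t)\,\gamma\,U(t). \tag{9}$$

Furusaki and Matveev used a local Majorana operator in a similar way for the Coulomb blockade [21].

In case (a), expanding $U$ gives

$$\gamma(t)=\gamma+2\int_{-\infty}^t dt'\,\xi(t')+O(\lambda^2). \tag{10a}$$

In case (b) the equations of motion are linear: $\dot\gamma=g(\chi+\chi^{\rm out})$ and $\chi^{\rm out}=\chi-g\gamma(t)$. Their steady-state solution is

$$\gamma(t)=2g\int_{-\infty}^t dt'\,e^{-T^*(t-t')}\chi(t'). \tag{10b}$$

The product $\xi(t')\psi_1^{(0)}(t)$ is singular as $\ell\equiv t-t'\to0$, so the upper limits need care. In case (b) the singularity is $\ell^{-1/2}$. Insertions within a cutoff time $\epsilon$ of $t$ then contribute $O(g\epsilon^{1/2})$ and drop out.

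In case (a) the correction is originally $i\int dt'[\delta H(t'),\psi_1^{(0)}(t)]$. The two orderings have leading singularities $(\ell\pm i0)^{-3/2}$, and their difference vanishes for $\ell<0$. This difference is proportional to the Hadamard finite part (f.p.) of $\theta(\ell)\,\ell^{-3/2}$, so the integral is defined by analytic continuation in the exponent.

### C. Reduction to one species

Insert (9) and (10) into (6). The state $\rho$ is a product over species and conserves the total particle number of each. Only terms that are neutral in every species survive. This removes the zeroth-order term in (10a) and the $e^{+i\phi_X}$ half of $\xi$.

In terms of the twist fields $\Sigma_\pm=e^{\pm i\phi_j/2}$, the remaining product $\psi_{o1}^\dagger(t)\,\psi_1^{(0)}(t)\,e^{-i\phi_X(t')}$ is

$$[\psi_o^\dagger(t)\Sigma_-(t)\Sigma_-(t')]_1\;[\Sigma_-(t)\Sigma_+(t')]_2\;[\Sigma_-(t)\Sigma_+(t')]_3\;[\Sigma_+(t)\Sigma_-(t')]_4 .$$

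As in equilibrium [19,20], the Klein factors and $\gamma$ reduce to a constant phase in this neutral product. The phase belongs to the operator product and does not depend on the state. We thus need two single-species averages,

$$Z(\ell)=\langle\Sigma_\pm(t)\Sigma_\mp(t')\rangle,\qquad F(\ell)=\langle\psi_o^\dagger(t)\Sigma_-(t)\Sigma_-(t')\rangle . \tag{11}$$

Section IV shows that both choices of sign give the same $Z$, and that $Z$ and $F$ are real up to constant phases.

The factor $\partial\phi_s$ in case (a) is handled by the identity

$$\partial\phi_s\,e^{-i\phi_X}=i\,(\partial_1+\partial_2-\partial_3-\partial_4)\,e^{-i\phi_X},$$

where $\partial_j$ differentiates only the factor of species $j$. With primes denoting $d/d\ell$, we obtain

$$V_A\mathcal S_A=C_a\;{\rm f.p.}\!\int_0^\infty d\ell\,\Big[(F_AZ_A)'\,Z_B^2-F_AZ_A\,(Z_B^2)'\Big], \tag{12a}$$

$$V_A\mathcal S_A=C_b\int_0^\infty d\ell\;e^{-T^*\ell}\,F_AZ_AZ_B^2 . \tag{12b}$$

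The constants $C_a$ and $C_b$ are independent of $V_A$, $V_B$ and $T$.

## IV. Twist Fields in the Biased Fermi Sea

Consider one species with bias $V$ at $T>0$. Define

$$\nu=\frac{V}{2\pi T},\qquad s(\ell)=\frac{\sinh\pi T\ell}{\pi T},\qquad u=\frac{\pi T\ell}{2},\qquad r(\ell)=\Big(\frac{2\tanh u}{\pi T}\Big)^{1/2}.$$

We shall prove that, with state-independent normalizations,

$$Z=s(\ell)^{-1/4}\,(\cosh u)^{-\nu^2},\qquad F=\frac{V}{4\pi}\,r(\ell)\,Z . \tag{13}$$

### A. A scalar boundary value problem

The operator $P=\Sigma_\pm(t)\Sigma_\mp(t')$ is the normal-ordered parity of the number of even electrons in the interval $(t',t)$. It sends $\psi_e\to-\psi_e$ there and leaves $\psi_o$ unchanged. Up to a sign, it therefore exchanges $L$ and $R$, and so reverses $J$ on the interval. This is the step that requires equal couplings to the leads.

The identification of parity with exchange is familiar from measurements of Rényi entropies [22]. The analyticity argument below adapts a standard method for orbifold twist fields [23].

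The function $w(z)=\langle J(z)P\rangle$ has three properties.

1. It is analytic for $-\beta<{\rm Im}\,z<0$. Since $J$ commutes with $Q$, cyclicity of the trace gives $w(y-i\beta)=\langle PJ(y)\rangle$ for real $y$. This equals $-w(y)$ for $t'<y<t$, and $+w(y)$ otherwise. So $w$ is analytic on the thermal cylinder cut along $[t',t]$, and changes sign across the cut.
2. It has at most inverse-square-root singularities at $t$ and $t'$. This follows from the operator products
$$\psi_e(z)\Sigma_+(t)\propto(z-t)^{-1/2}\,\Sigma_-(t)+\dots,\qquad \psi_e^\dagger(z)\Sigma_+(t)=O\big((z-t)^{1/2}\big) \tag{14}$$
and their conjugates.
3. It tends to $\langle J\rangle\langle P\rangle=VZ/2\pi$ as ${\rm Re}\,z\to\pm\infty$, because correlations decay exponentially at $T>0$.

Let $h(z)=[s(z-t)\,s(z-t')]^{-1/2}$, taken positive for $z>t$. It changes sign across the cut and under $z\to z-i\beta$. Then $w/h$ is entire, antiperiodic, and of order $e^{\pi T|{\rm Re}\,z|}$. Its Fourier series can contain only $e^{\pi Tz}$ and $e^{-\pi Tz}$. The two limits in property 3 fix both coefficients:

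$$w(z)=\frac{VZ}{2\pi}\,s(z-\bar t)\,h(z),\qquad \bar t=\tfrac12(t+t'). \tag{15}$$

### B. Extracting $Z$ and $F$

Differentiating (4) with respect to $V$ gives

$$\partial_VZ=\frac\beta2\int dy\,\Big[w(y)-\frac{VZ}{2\pi}\Big].$$

Shift the contour to ${\rm Im}\,z=-\beta/2$ and put $x=\pi T({\rm Re}\,z-\bar t)$. Then

$$\partial_VZ=\frac{VZ}{4\pi^2T^2}\int_{-\infty}^\infty dx\left[\frac{\cosh x}{\sqrt{\sinh^2x+\cosh^2u}}-1\right]=-\frac{VZ}{2\pi^2T^2}\,\ln\cosh u . \tag{16}$$

Here we used the antiderivative ${\rm arsinh}(\sinh x/\cosh u)-x$. Integrating from the equilibrium value $Z=s(\ell)^{-1/4}$ gives the first of Eqs. (13), for either sign in $P$.

Now take $P=\Sigma_+(t)\Sigma_-(t')$ and let $z\to t$. By (5) and (14), the coefficient of $(z-t)^{-1/2}$ in $w$ is a constant times $F$. By (15), it equals

$$\frac{VZ}{2\pi}\,\frac{s(\ell/2)}{\sqrt{s(\ell)}}=\frac{V}{4\pi}\,r(\ell)\,Z .$$

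This proves the second of Eqs. (13).

The product over the four species is $Z_A^2Z_B^2=D/s$, where

$$D(\ell)=(\cosh u)^{-2N}\;\xrightarrow{\;T\to0\;}\;e^{-(V_A^2+V_B^2)\ell^2/16}. \tag{17}$$

This factor describes the decoherence caused by the bias.

## V. Calculation of the Current

### A. Equal channel couplings

With (13), Eq. (12a) becomes

$$\mathcal S_A=-\frac{3b}{2\sqrt{2\pi}}\;{\rm f.p.}\!\int_0^\infty d\ell\,\frac{D}{s}\Big[r'-\pi T(\nu_A^2-\nu_B^2)\,r\tanh u\Big], \tag{18}$$

where the constant $b\propto T_K^{-1/2}$ replaces $C_a$. In terms of $u$, the integral is

$$\frac{\sqrt{2\pi T}}{4}\;{\rm f.p.}\!\int_0^\infty du\;\frac{\sinh^{-3/2}u-4(\nu_A^2-\nu_B^2)\sinh^{1/2}u}{\cosh^{5/2+2N}u}.$$

We use

$$\int_0^\infty du\,\sinh^m u\,\cosh^{-n}u=\tfrac12\,{\rm B}\Big(\frac{m+1}2,\frac{n-m}2\Big),$$

continued analytically in $m$, where ${\rm B}$ is the beta function. The $u$-integral equals

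$$\tfrac12{\rm B}(-\tfrac14,N+2)-2(\nu_A^2-\nu_B^2)\,{\rm B}(\tfrac34,N+1)=-2\,\Gamma(\tfrac34)\,(1+2\nu_A^2)\,\frac{\Gamma(1+N)}{\Gamma(\frac74+N)} .$$

Therefore

$$\boxed{\;\mathcal S_A=b\sqrt T\;(1+2\nu_A^2)\,\frac{\Gamma(\frac74)\,\Gamma(1+\nu_A^2+\nu_B^2)}{\Gamma(\frac74+\nu_A^2+\nu_B^2)}\;} \tag{19}$$

The only parameter, $b$, is the coefficient of $\sqrt T$ in the linear conductance, which is nonzero by AL's result [4]. Potential scattering multiplies $\psi^{\rm out}$ by a phase and so changes only $b$.

For the constriction we set $\nu_A=\nu_B=\nu$ and add the two channels:

$$I=G_0V+B\,V\sqrt T\;\frac{\Gamma(\frac74)\,\Gamma(2+2\nu^2)}{\Gamma(\frac74+2\nu^2)},\qquad G_0=\frac{2e^2}{h},\quad B=G_0b . \tag{20}$$

Differentiation gives Eq. (2). For the dot we set $\nu_B=0$ and find

$$\mathcal G_{\rm dot}=\frac{d}{d\nu}\left[\nu\,(1+2\nu^2)\,\frac{\Gamma(\frac74)\,\Gamma(1+\nu^2)}{\Gamma(\frac74+\nu^2)}\right].$$

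### B. Crossover to the Fermi liquid

We now take $v_A\ne v_B$, with no potential scattering. For $V,T\ll T^*$, the more strongly coupled channel has phase shift $\pi/2$ and the other has phase shift zero [24]. In this limit $\mathcal S_A\to-{\rm sgn}(v_A-v_B)$, which fixes $C_b$. Equations (12b) and (13) then give $\mathcal S_A=-{\rm sgn}(v_A-v_B)\,\mathcal C$, with

$$\mathcal C=\sqrt{\frac{T^*}{\pi}}\int_0^\infty d\ell\;e^{-T^*\ell}\,\frac{D(\ell)\,r(\ell)}{s(\ell)} . \tag{21}$$

The prefactor also follows directly, as the product of $2|g|$ from (10b) and $1/(2\sqrt\pi)$ from (8).

Let $\delta=T^*/\pi T$. The substitution $x=e^{-2u}$ turns (21) into Euler's integral,

$$\mathcal C=2^{3/2+2N}\sqrt{\delta/\pi}\int_0^1dx\;x^{\delta+N}(1-x)^{-1/2}(1+x)^{-3/2-2N}.$$

After Pfaff's transformation this becomes

$$\boxed{\;\mathcal C=\sqrt\delta\;\frac{\Gamma(1+\delta+N)}{\Gamma(\frac32+\delta+N)}\;{}_2F_1\!\Big(\tfrac12,\tfrac32+2N;\tfrac32+\delta+N;\tfrac12\Big)\;} \tag{22}$$

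The current through the dot is $I=(e^2/h)\,V\,[1+{\rm sgn}(v_A-v_B)\,\mathcal C]$, with $N=\nu^2$. This holds for all ratios of $V$, $T$ and $T^*$. In the constriction, the contributions of the two channels have opposite signs and cancel.

At $T=0$, Eqs. (17) and (21) give, for the dot,

$$\mathcal C=\sqrt{2\zeta/\pi}\;e^{\zeta}K_{1/4}(\zeta),\qquad \zeta=2\,(T^*/V)^2, \tag{23}$$

where $K_{1/4}$ is a modified Bessel function. This runs from $1-3V^2/(64\,T^{*2})$ at small bias to a decay proportional to $(T^*/V)^{1/2}$ at large bias.

## VI. Comparison with Earlier Scaling Curves

We characterize each curve at $T^*=0$ by its two limits,

$$\mathcal G\simeq1+c_2v^2\quad(v\ll1),\qquad\qquad \mathcal G\simeq c_\infty v^{1/2}\quad(v\gg1).$$

For a weak probe, the curve $\mathcal G_{\rm eq}(v)$ has $c_\infty=3/\pi$ and $c_2\approx0.0758$ [2,5]. The curve of vDLA, before their rescaling of the axes, is $\mathcal G_{\rm eq}(v/2)$. Expanding the results of Section V A gives the first two rows below.

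| Curve | $c_2$ | $c_\infty$ | $c_2/c_\infty^4$ |
|---|---|---|---|
| Constriction, exact | $\frac{18\ln2-3\pi-2}{4\pi^2}\approx0.0266$ | $\frac32\Gamma(\frac74)(2\pi^2)^{-1/4}\approx0.654$ | $0.146$ |
| Symmetric dot, exact | $\frac{18\ln2-3\pi+4}{8\pi^2}\approx0.0893$ | $3\Gamma(\frac74)(2\pi)^{-1/2}\approx1.100$ | $0.061$ |
| vDLA [3] | $0.0190$ | $3/(\pi\sqrt2)\approx0.675$ | $0.091$ |
| Weak probe [2,5] | $0.0758$ | $3/\pi\approx0.955$ | $0.091$ |

For the constriction, the exact curvature is about 40% larger than that of vDLA, and this difference persists as $V/T_K\to0$. The last column is invariant under $v\to Av$. The discrepancy therefore cannot be absorbed into the unknown fraction of the voltage felt by an impurity. In the "maximally normalized" form used in Ref. [3], the two curvatures differ by a factor of 1.6.

The high-bias amplitudes for the constriction differ by only 3%, but this near-agreement is special to that geometry. For the symmetric dot, equilibrium amplitudes would again give $c_\infty\approx0.675$, whereas the exact value is $1.100$.

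Reference [3] also uses the intercept of the large-$v$ asymptote of $\mathcal G-1$. Stirling's series applied to (2) gives

$$\mathcal G(v)=c_\infty v^{1/2}\Big[1-\frac{11\pi^2}{48\,v^2}+O(v^{-4})\Big],$$

so the intercept is exactly $-1$. The value quoted there for the experiment is $-0.75\pm0.16$. The asymptotic intercept of $\mathcal G_{\rm eq}-1$ is also $-1$ [2], so a test that distinguishes the curves should use $c_2/c_\infty^4$ instead.

## VII. Summary and Conclusions

We have calculated the finite-bias current of a symmetrically coupled 2CK impurity without assuming that its scattering amplitudes keep their equilibrium form. Equation (2) replaces the scaling curve of Ref. [3] for the same model and regime. Equation (19) covers independent biases in the two channels, and Eq. (22) treats channel asymmetry to all orders.

The closed forms require equal couplings to the two leads. For general couplings we have determined only the curvature (Appendix C). We have not included a splitting of the impurity levels or higher orders in $T/T_K$, and we have not reanalyzed the experimental data.

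## Appendix A: The Scattering Amplitude at Finite Bias

The amplitude for an even electron to emerge as a single electron is $S(\varepsilon)=\int d\tau\,e^{i\varepsilon\tau}S(\tau)$, where $S(\tau)=\langle\{\psi_1^{\rm out}(t),\psi_{e1}^\dagger(t-\tau)\}\rangle$. The reduction of Section III C applies with $F$ replaced by $\langle\{W,\psi_e^\dagger(t-\tau)\}\rangle$. Here $W=\Sigma_-(t)\Sigma_-(t')$ is normalized as in (13), so that $W\to\ell^{1/4}\psi_e$ as $\ell\to0$.

The operator $W$ anticommutes with $\psi_o^\dagger$. It commutes with $\psi_e^\dagger$ inside $(t',t)$ and anticommutes with it outside. With $\mu_{L,R}=\pm V/2$, the functions $k_{L,R}(z)=\langle\psi^\dagger_{L,R}(z)W\rangle$ therefore obey

$$k_{L,R}(y-i\beta)=e^{\beta\mu_{L,R}}\times\begin{cases}k_{R,L}(y),&t'<y<t,\\-k_{L,R}(y),&\text{otherwise.}\end{cases}$$

Define

$$\Theta(z)=\pi T\int_t^z dz'\,s(z'-\bar t)\,h(z'),\qquad\text{so that}\qquad \cosh\Theta=\frac{\cosh\pi T(z-\bar t)}{\cosh u}.$$

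This function vanishes at both endpoints, changes sign across the cut, and satisfies $\Theta(z-i\beta)=\Theta(z)-i\pi$. Hence $h\,e^{\pm i\nu\Theta}$ solves the conditions above.

The ratios $k_{L,R}/(h\,e^{\pm i\nu\Theta})$ join into a bounded analytic function on the two-sheeted cover of the cylinder, so they equal a single constant. The operator product at $z\to t$ makes this constant proportional to $Z\sqrt{s(\ell)}$, and the limit $\ell\to0$ fixes the remaining factor.

The anticommutator is thus $Z\,R(\tau,\ell)$, where $R$ vanishes outside $0<\tau<\ell$, and inside

$$R(\tau,\ell)=\frac1\pi\sqrt{\frac{s(\ell)}{s(\tau)\,s(\ell-\tau)}}\;\cosh\!\left[\nu_A\arccos\frac{\cosh\pi T(\tau-\ell/2)}{\cosh u}\right]. \tag{A1}$$

The amplitude $S(\tau)$ follows from the expressions (18) and (21) for $\mathcal S_A$ on replacing $r(\ell)$ by $R(\tau,\ell)$. It depends on $V/T$ through both $R$ and $D$, with no additional power of $T_K^{-1}$. At $T=0$ and $V\neq0$ it has a Gaussian tail, so $S(\varepsilon)$ is an entire function. The bias therefore removes the $\sqrt{|\varepsilon|}$ cusp and leaves no singularities at $\pm V/2$.

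## Appendix B: Checks

**1. The Affleck–Ludwig amplitude.** At $V=T=0$, Eqs. (18) and (A1) give $S(\tau)=-3b\,\tau^{-3/2}/(\pi\sqrt{2\pi})$. Hence ${\rm Re}\,S(\varepsilon)=(3/\pi)\,b\,|\varepsilon|^{1/2}$. This reproduces the known weak-probe value $c_\infty=3/\pi$ [2,4,5].

**2. The equilibrium crossover.** At $V=T=0$, Eqs. (21) and (A1) give $S(\varepsilon)=\pm\,{}_2F_1(\frac12,\frac12;1;i\varepsilon/T^*)$. Its real part is that of the elliptic integral found in Ref. [6]. Expanding at $V=0$ and $\varepsilon,T\ll T^*$ gives

$$|{\rm Re}\,S|\simeq1-\frac{9\varepsilon^2+7\pi^2T^2}{64\,T^{*2}} .$$

For the spectrum $\frac12(1-{\rm Re}\,S)$, these are the coefficients $9/128$ and $7\pi^2/128$ of Ref. [7].

**3. Energy conservation.** At the fixed point, Eq. (7) shows that the outgoing two-point function is the equilibrium one multiplied by $D(\ell)$. For $V_A=V_B=V$, the incoming one is the equilibrium one multiplied by $\cos(V\ell/2)$. Both factors equal $1-V^2\ell^2/8+\dots$, so the incoming and outgoing energy currents agree.

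**4. Long times.** For $\ell\to\infty$, Eq. (13) gives $\ln[Z/Z_{V=0}]\simeq-V^2\ell/8\pi T$. This agrees with the Szegő estimate for the parity determinant,

$$\frac{\ell}{2\pi}\int d\varepsilon\,\ln\frac{1-f_L-f_R}{1-2f}=\frac{\ell}{2\pi}\int d\varepsilon\,\ln\frac{\cosh\beta\varepsilon+1}{\cosh\beta\varepsilon+\cosh(\beta V/2)}=-\frac{V^2\ell}{8\pi T},$$

where $f$ is the Fermi function and $f_{L,R}=f(\varepsilon-\mu_{L,R})$.

## Appendix C: Unequal Couplings to the Leads

Let $\psi_e=\sqrt p\,\psi_L+\sqrt q\,\psi_R$ with $p+q=1$, and take $T^*=0$ with no potential scattering. Charge conservation and Wick's theorem for the odd field give a current of the usual form [25]. Its anomalous part is proportional to

$$4pq\int d\varepsilon\,(f_L-f_R)\,{\rm Re}\,S(\varepsilon).$$

The amplitude $S$ depends on the bias only through the even distribution $f_e=pf_L+qf_R$.

Choose the zero of energy so that $\mu_L=qV$ and $\mu_R=-pV$. Then

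$$f_e=f+\tfrac12pq\,V^2f''+O(V^3),$$
$$f_L-f_R=-Vf'+\tfrac12(q-p)V^2f''-\tfrac16(1-3pq)V^3f'''+O(V^4).$$

The $V^2$ term of the integral vanishes, because ${\rm Re}\,S$ is even in equilibrium. The $V^3$ term is a linear function of $pq$. It is therefore fixed by its values at $pq\to0$ and $pq=\frac14$:

$$c_2(p)=(1-4pq)\,c_2^{\rm weak\ probe}+4pq\;c_2^{\rm symmetric}. \tag{C1}$$

This is exact for every coupling ratio, in both geometries. For the ratio of about 8 reported in Ref. [2], it gives $c_2\approx0.081$, which is 7% above the weak-probe value used there.

## References

1. D. C. Ralph, A. W. W. Ludwig, J. von Delft and R. A. Buhrman, Phys. Rev. Lett. **72**, 1064 (1994).
2. R. M. Potok, I. G. Rau, H. Shtrikman, Y. Oreg and D. Goldhaber-Gordon, Nature **446**, 167 (2007); see Eq. (7) of cond-mat/0610721.
3. J. von Delft, A. W. W. Ludwig and V. Ambegaokar, Ann. Phys. **273**, 175 (1999).
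4. I. Affleck and A. W. W. Ludwig, Phys. Rev. B **48**, 7297 (1993).
5. M. Pustilnik, L. Borda, L. I. Glazman and J. von Delft, Phys. Rev. B **69**, 115316 (2004).
6. E. Sela, A. K. Mitchell and L. Fritz, Phys. Rev. Lett. **106**, 147202 (2011).
7. A. K. Mitchell and E. Sela, Phys. Rev. B **85**, 235127 (2012).
8. A. J. Keller *et al.*, Nature **526**, 237 (2015).
9. M. H. Hettler, J. Kroha and S. Hershfield, Phys. Rev. Lett. **73**, 1967 (1994); Phys. Rev. B **58**, 5649 (1998).
10. A. Mitra and A. Rosch, Phys. Rev. Lett. **106**, 106402 (2011).
11. A. Schiller and S. Hershfield, Phys. Rev. B **51**, 12896 (1995).
12. E. Sela and I. Affleck, Phys. Rev. Lett. **102**, 047201 (2009).
13. A. K. Mitchell, L. A. Landau, L. Fritz and E. Sela, Phys. Rev. Lett. **116**, 157202 (2016).
14. D. B. Gutman, Y. Gefen and A. D. Mirlin, Phys. Rev. B **81**, 085436 (2010).
15. S. Hershfield, Phys. Rev. Lett. **70**, 2134 (1993).
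16. Y. Oreg and D. Goldhaber-Gordon, Phys. Rev. Lett. **90**, 136602 (2003).
17. V. J. Emery and S. Kivelson, Phys. Rev. B **46**, 10812 (1992).
18. A. M. Sengupta and A. Georges, Phys. Rev. B **49**, 10020 (1994).
19. J. M. Maldacena and A. W. W. Ludwig, Nucl. Phys. B **506**, 565 (1997).
20. J. Ye, Phys. Rev. Lett. **77**, 3224 (1996); cond-mat/9609057, Sec. II A.
21. A. Furusaki and K. A. Matveev, Phys. Rev. B **52**, 16676 (1995).
22. A. J. Daley, H. Pichler, J. Schachenmayer and P. Zoller, Phys. Rev. Lett. **109**, 020505 (2012); H. Pichler *et al.*, New J. Phys. **15**, 063003 (2013).
23. L. Dixon, D. Friedan, E. Martinec and S. Shenker, Nucl. Phys. B **282**, 13 (1987).
24. P. Nozières and A. Blandin, J. Phys. (Paris) **41**, 193 (1980).
25. Y. Meir and N. S. Wingreen, Phys. Rev. Lett. **68**, 2512 (1992).
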